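\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\P{\mathcal{P}}
\def\L{\mathcal{L}}
\def\H{\mathcal{H}}
\def\J{\mathcal{J}}
\def\eps{\varepsilon}
\def\BV{\mathrm{BV}}
\def\Var{\mathrm{Var}}

\begin{document}

\title{A short proof of the Dolgopyat inequality in bounded variation\\ for non-Markov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bruin and Terhesiu proved a Dolgopyat inequality on the space $\BV$ for non-Markov expanding interval maps with countably many branches and a piecewise $C^1$ roof function. We give a short proof of their theorem, which also removes their assumption on the lengths of the atoms of the image partition. In a suitable $L^2$-type norm on $\BV$, a fixed iterate of the twisted transfer operator is a strict contraction, uniformly in the frequency.
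\end{abstract}

\section{Introduction}

Dolgopyat \cite{D} obtained exponential mixing for a class of Anosov flows from a bound on twisted transfer operators $\L_{\sigma+ib}$ at large frequencies $b$. His argument was adapted to expanding Markov maps with countably many branches and $C^1$ roof functions by Baladi \& Vall\'ee \cite{BV}, and then by Avila, Gou\"ezel \& Yoccoz \cite{AGY} and Ara\'ujo \& Melbourne \cite{AM}. In these proofs the iterates of an observable are dominated by positive functions, which are damped wherever a cancellation occurs. The pair formed by the iterate and its majorant has to stay in an invariant cone.

Bruin \& Terhesiu \cite{BT} carried this scheme over to non-Markov maps and observables of bounded variation ($\BV$). Their cone prescribes the positions and sizes of all jumps. Its invariance needs an extra hypothesis on the image partition, and a further argument is required to bring a general $\BV$ function close to the cone.

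A second approach estimates oscillatory integrals under a transversality condition, as in Tsujii \cite{T}. Butterley \& Eslami \cite{BE} used it, together with a growth lemma, for non-Markov maps with finitely many branches, a piecewise $C^2$ roof and $\sigma=0$. For a piecewise $C^1$ roof over a piecewise $C^{1+\alpha}$ map, Eslami \cite{E} obtained stretched exponential mixing. Castorrini \& Fernando \cite{CF} recently treated smooth partially hyperbolic maps by non-stationary phase. These results do not cover the setting of \cite{BT}.

In this paper we prove the main theorem of \cite{BT} under weaker hypotheses (Theorem~\ref{th-main}). The proof has two steps: a Lasota-Yorke inequality, and a cancellation lemma which compares two inverse branches at two nearby points. It needs no cone, damping function, growth lemma or perturbed eigenfunction. Bounded and large frequencies are handled together. The only input from the ergodic theory of the map is that its invariant density is bounded above and below.

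The main new ingredient is a seminorm that takes the $\ell^2$ sum of the variations over intervals of length $1/|b|$ (Section~\ref{sec-new}). It makes an $L^2$ argument available for functions with arbitrary jumps. That argument is closest to the work of Dyatlov \& Jin \cite[Section 1.2]{DJ} on the fractal uncertainty principle. They replace Dolgopyat's damping operators by strict convexity in Hilbert space, and they also compare two phases at two points. The principle that weak contraction forces an approximate eigenfunction equation goes back to Dolgopyat \cite{D2}.

\subsection{Specific examples}
The examples in \cite{BT} are shifted $\beta$-transformations and first return maps of non-Markov Manneville-Pomeau maps. The hypothesis on the image partition made there excludes a small set of parameters, and this exclusion is no longer needed.

For instance, Theorem~\ref{th-main} applies to $F(x)=\beta x+c \bmod 1$ and $\varphi(x)=1+x^2$ for every $\beta\geq4$ and $c\in[0,1)$. Indeed, $F$ is topologically mixing and, in the notation of Section~\ref{sec-setup}, $C_2'=2/(\beta-1)$. On each component of $Y\setminus X_1$ there are two inverse branches at distance $3/\beta$ from each other. So UNI holds with $n_0=1$ and $D=6/\beta^2>2C_2'/\beta$.

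\section{Set-up, notation, assumptions and results}\label{sec-setup}

We write $|I|$ for the Lebesgue measure of a set $I$, and $\|\cdot\|_q$ for the $L^q$ norm with respect to Lebesgue measure. The letter $C$ denotes positive constants which may change from line to line, and which depend only on the data fixed in Subsections~\ref{sub-map}--\ref{sub-uni}. References to numbered statements of \cite{BT} follow the arXiv version dated December 2016.

\subsection{The AFU map $F$}\label{sub-map}
Let $Y$ be a bounded open interval, and let $\alpha$ be a finite or countable partition of $Y$, up to a null set, into open intervals. The map $F$ sends each $a\in\alpha$ onto a subinterval of $Y$ by a $C^2$ diffeomorphism. Let $\H_n$ be the set of inverse branches of $F^n$, and let $I_h$ be the domain of $h\in\H_n$. For fixed $n$ the ranges $h(I_h)$ are disjoint. We assume that $F$ is an AFU map, meaning that it has the three properties below.

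\subsection{Uniform expansion and Adler's condition}
We assume that $\rho_0:=\inf|F'|>1$ and $\sup|F''|/|F'|^2<\infty$. By the chain rule there is $C_1$ such that, for all $n\geq1$ and $h\in\H_n$,
\begin{equation}\label{eq-dist}
|h'|\leq\rho_0^{-n},\qquad |h''|\leq C_1|h'|,\qquad\text{and hence}\qquad \sup|h'|\leq C\inf|h'|.
\end{equation}

\subsection{Finite image partition}
Let $X_n$ be the set of endpoints of the intervals $I_h$, $h\in\H_n$. We assume that $N_1:=\#X_1$ is finite. The domain of a branch in $\H_{n+1}$ has the form $F(I_h\cap a)$ with $h\in\H_n$ and $a\in\alpha$. Each of its endpoints is therefore in $X_1$ or is the image of a point of $X_n\cap a$. By induction,
\begin{equation}\label{eq-count}
\#X_n\leq nN_1 .
\end{equation}
In particular $K_n:=\min_{h\in\H_n}|I_h|>0$. We need no quantitative lower bound on $K_n$.

\subsection{Roof function}
The roof function $\varphi:Y\to[1,\infty)$ is $C^1$ on each $a\in\alpha$. We assume that, for some $\eps_0>0$,
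\begin{equation}\label{eq-roof}
C_2:=\sup_{h\in\H_1}\sup_{I_h}|(\varphi\circ h)'|<\infty,\qquad
C_3:=\sup_{x\in Y}\sum_{h\in\H_1,\ x\in I_h}|h'(x)|\,e^{\eps_0\varphi(hx)}<\infty .
\end{equation}
Put $\varphi_n=\sum_{j=0}^{n-1}\varphi\circ F^j$. Summing a geometric series gives
\begin{equation}\label{eq-C2}
|(\varphi_n\circ h)'|\leq C_2':=\frac{C_2\rho_0}{\rho_0-1}\qquad\text{for all }n\geq1,\ h\in\H_n .
\end{equation}

\subsection{Transfer operators and the invariant density}
For $s=\sigma+ib$, the twisted transfer operator and its iterates are given by
\[
\L_s^nv=\sum_{h\in\H_n}1_{I_h}\,|h'|\,e^{s\varphi_n\circ h}\,v\circ h ,
\]
and $\L=\L_0$. We assume that there are a function $f_0$ and a constant $C_4$ with
\begin{equation}\label{eq-f0}
\L f_0=f_0,\qquad C_4^{-1}\leq f_0\leq C_4 .
\end{equation}
This holds for every topologically mixing AFU map, by Zweim\"uller \cite{Z1,Z2}, and it is part of the set-up of \cite[Section 2.6]{BT}. We make no other use of mixing. Since $\L$ is a positive operator, \eqref{eq-f0} gives
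\begin{equation}\label{eq-L1}
C_4^{-2}\leq\L^n1\leq C_4^2\quad\text{a.e., for all }n\geq0 .
\end{equation}

\subsection{UNI condition}\label{sub-uni}
We assume that there are a finite partition $\P$ of $Y$ into open intervals (up to their endpoints), an integer $n_0\geq1$ and a number $D$ with the following property. For each $p\in\P$ there are $h_1,h_2\in\H_{n_0}$, defined on $p$, such that
\begin{equation}\label{eq-UNI}
\inf_p\big|(\varphi_{n_0}\circ h_1-\varphi_{n_0}\circ h_2)'\big|\geq D>2C_2'\rho_0^{-n_0}.
\end{equation}
We fix such a pair for each $p$, and put $D'=D-2C_2'\rho_0^{-n_0}>0$.

\begin{remark}\label{rem-BT}
The hypotheses of \cite[Theorem 2.3]{BT} imply ours. The first inequality in \eqref{eq-UNI} is their condition (2.9), with $\P=\P_k$. Their condition (2.8) reads
\[
C_{10}\,\rho_0^{-n_0}\frac{4\pi}{D}\leq\frac14\Big(2-2\cos\frac{\pi}{12}\Big)^{1/2},
\]
where $D>0$ and $C_{10}$ is a fraction with numerator at least $2C_2'$ and denominator in $(0,2)$. So $C_{10}\geq C_2'$ and $D\geq8\pi C_2'\rho_0^{-n_0}$, which gives the second inequality in \eqref{eq-UNI}. We do not need the assumption $\rho_0>2^{4/3}$, the lower bound (2.5) on the atoms of $\P_k$, or the conditions (2.6) and (2.7) on the size of $k$.
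\end{remark}

\subsection{Main result}
For a complex function $u$ of bounded variation on an open interval $I$, let $du$ be its distributional derivative. This is a finite measure on $I$, and $\Var_Iu=|du|(I)$. As in \cite{BT}, we equip $\BV(Y)$ with the norm
\[
\|v\|_b=\frac{\Var_Yv}{1+|b|}+\|v\|_1 .
\]
Operator norms are denoted by the same symbol as the underlying norm.

\begin{thm}\label{th-main}
Under the assumptions of Subsections~\ref{sub-map}--\ref{sub-uni}, there are $C\geq1$ and $\eps,\gamma_0\in(0,1)$ such that
\begin{equation}\label{eq-main}
\|\L_s^n\|_b\leq C|b|^{1/2}\gamma_0^n\qquad\text{for all }|\sigma|<\eps,\ |b|\geq1,\ n\geq0 .
\end{equation}
In particular, there are $A\geq n_0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{eq-main2}
\|\L_s^n\|_b\leq\gamma^n\qquad\text{for all }|\sigma|<\eps,\ |b|\geq2,\ n\geq A\log|b| .
\end{equation}
\end{thm}

By Remark~\ref{rem-BT}, this contains \cite[Theorem 2.3]{BT}, which is \eqref{eq-main2} for $|b|>\max\{4\pi/D,2\}$. Summing \eqref{eq-main} over $n$ gives a resolvent bound.

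\begin{cor}
Under the same assumptions, $\|(I-\L_s)^{-1}\|_b\leq C|b|^{1/2}$ for $|\sigma|<\eps$ and $|b|\geq1$.
\end{cor}

\section{Twisted transfer operators on $L^2$}\label{sec-L2}

On $L^2(Y)$ we use the inner product $\langle u,v\rangle=\int_Y u\bar v f_0^{-1}\,dx$. Its norm $\|\cdot\|$ is equivalent to $\|\cdot\|_2$ by \eqref{eq-f0}. The first lemma is the usual orthogonal decomposition associated with an isometry.

\begin{lemma}\label{lem-defect}
Let $b\in\R$, $n\geq1$ and $v\in L^2(Y)$. Put $W=f_0^{-1}\L_{ib}^nv$, and define $r$ by
\begin{equation}\label{eq-r}
v=f_0\,e^{-ib\varphi_n}\,W\circ F^n+r .
\end{equation}
Then $\|r\|^2=\|v\|^2-\|\L_{ib}^nv\|^2$. In particular, $\|\L_{ib}^n\|\leq1$.
\end{lemma}

\begin{proof}
The operator $Uu=f_0e^{-ib\varphi_n}(u/f_0)\circ F^n$ is an isometry for $\|\cdot\|$, because $f_0\,dx$ is $F$-invariant. A change of variables gives $\langle v,Uu\rangle=\langle\L_{ib}^nv,u\rangle$, so $U^*=\L_{ib}^n$. Hence $r=v-UU^*v$, and $\|r\|^2=\|v\|^2-2\|U^*v\|^2+\|U^*v\|^2$.
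\end{proof}

The second lemma lets us move off the imaginary axis, uniformly in $b$.

\begin{lemma}\label{lem-pert}
Let $|\sigma|\leq\eps_0/2$ and $n\geq1$, and put $\kappa_n(\sigma)=2|\sigma|\eps_0^{-1}C_3^{n/2}$. Then
\[
\|\L_{2\sigma}^n1\|_\infty^{1/2}\leq C_4+\kappa_n(\sigma)\qquad\text{and}\qquad
\|\L_s^n-\L_{ib}^n\|\leq C\kappa_n(\sigma).
\]
\end{lemma}

\begin{proof}
By convexity, $|e^{\sigma y}-1|\leq2|\sigma|\eps_0^{-1}e^{\eps_0y/2}$ for $y\geq0$. By \eqref{eq-roof} we have $\L^n(e^{\eps_0\varphi_n})\leq C_3^n$, so
$\L^n(|e^{\sigma\varphi_n}-1|^2)\leq\kappa_n(\sigma)^2$.
Minkowski's inequality for the sum over branches, with \eqref{eq-L1}, gives the first bound. The Cauchy-Schwarz inequality for the same sum gives
$|(\L_s^n-\L_{ib}^n)v|^2\leq\kappa_n(\sigma)^2\L^n(|v|^2)$,
and the second bound follows by integration.
\end{proof}

\section{The new ingredient of the proof}\label{sec-new}

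From now on $|b|\geq1$. For an open interval $I\subset Y$ and $u\in\BV(I)$, define the seminorm
\[
[u]_I=\sup_{\J}\Big(\frac1{|b|}\sum_{J\in\J}|du|(J)^2\Big)^{1/2},\qquad [u]=[u]_Y .
\]
The supremum is over finite families $\J$ of disjoint intervals $J\subset I$ of length at most $1/|b|$. The intervals may be open, closed or half-open. For smooth $u$ we have $[u]_I\leq\|u'\|_2/|b|$, while a single jump of size one has seminorm $|b|^{-1/2}$. The construction is of Wiener amalgam type \cite{FS}, and is akin to Keller's generalised variation \cite{K}.

\begin{lemma}\label{lem-semi}
Let $v\in\BV(Y)$ and $u\in\BV(I)$.
\begin{enumerate}[(a)]
\item $C^{-1}|b|^{-1}\Var_Yv\leq[v]\leq|b|^{-1/2}\Var_Yv$.
\item $|b|^{-1/2}\|u\|_{L^\infty(I)}\leq[u]_I+(1+|I|^{-1/2})\|u\|_{L^2(I)}$.
\item $\sum_{h\in\H_n}[v\circ h]_{I_h}^2\leq[v]^2$ for every $n\geq1$.
\item If $0<\tau\leq1$ and $\delta=\tau/|b|$, then $\int_{I\cap(I-\delta)}|u(x+\delta)-u(x)|^2\,dx\leq\tau[u]_I^2$.
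\end{enumerate}
\end{lemma}

\begin{proof}
(a) The upper bound is clear. For the lower bound, cut $Y$ into at most $C|b|$ intervals of length at most $1/|b|$ and apply Cauchy-Schwarz.

(b) Cover $I$ by intervals $J\subset I$ of length $\min\{1/|b|,|I|\}$. On each of them
$|u|\leq|du|(J)+|J|^{-1/2}\|u\|_{L^2(J)}$ a.e.
Now use $|du|(J)\leq|b|^{1/2}[u]_I$ and $(|b||J|)^{-1/2}\leq1+|I|^{-1/2}$.

(c) We have $|d(v\circ h)|(J)=|dv|(hJ)$. Choose admissible families in finitely many of the $I_h$. Their images together form an admissible family in $Y$, because the branches are contractions with disjoint ranges.

(d) For a.e.\ $x$ the integrand is at most $|du|((x,x+\delta])^2$. Write $x=y+j\delta$ with $y\in[0,\delta)$ and $j\in\mathbb Z$. For fixed $y$, the intervals $(x,x+\delta]$ that occur form an admissible family, so the sum over $j$ is at most $|b|[u]_I^2$. Integrate over $y$.
\end{proof}

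\begin{prop}[Lasota-Yorke type inequality]\label{prop-LY}
There are $m\geq1$, $B\geq1$ and $\eps_1\in(0,\eps_0/2]$ such that, for all $|\sigma|<\eps_1$, $|b|\geq1$ and $v\in\BV(Y)$,
\[
[\L_sv]\leq B([v]+\|v\|)\qquad\text{and}\qquad[\L_s^mv]\leq\tfrac12[v]+B\|v\| .
\]
\end{prop}

The proof is a branch-by-branch computation using (b) and (c). It is given in Appendix~\ref{sec-LY}.

\section{Cancellation lemma}\label{sec-canc}

If $\L_{ib}^N$ almost preserves the norm of $v$, then the error $r$ in \eqref{eq-r} is small. For large $N$, the function $v\circ h$ hardly varies at scale $1/|b|$, on average over $h\in\H_N$. So every branch $h$ predicts that $W$ rotates like $e^{ib\varphi_N\circ h}$. By UNI these predictions disagree, and therefore $W$ must be small.

\begin{lemma}\label{lem-canc}
For every $R\geq1$ there are $N\geq1$ and $\theta\in(0,1)$ such that, for all $|b|\geq1$ and $v\in\BV(Y)$,
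\[
[v]\leq R\|v\|\quad\Longrightarrow\quad\|\L_{ib}^Nv\|\leq\theta\|v\| .
\]
The same $\theta$ works for every larger $N$.
\end{lemma}

\begin{proof}
The last sentence follows from $\|\L_{ib}\|\leq1$. Assume that $\|v\|=1$ and $[v]\leq R$. Let $N>n_0$, put $\tau=N^{-2}$, and suppose that $N$ is so large that $2C_2'\tau\leq\pi/2$. The constants $C$ below do not depend on $N$, $R$, $b$ or $v$. Let $w=\L_{ib}^Nv$, and let $W=w/f_0$ and $r$ be as in Lemma~\ref{lem-defect}, with representatives chosen so that \eqref{eq-r} holds pointwise.

Write $x'=x+\tau/|b|$. Let $Z$ be the set of $x\in Y$ such that $[x,x']$ lies in an atom of $\P$ and does not meet $X_N$. If $x\in Z$, then each branch in $\H_N(x):=\{h\in\H_N:x\in I_h\}$ is defined on all of $[x,x']$. For these branches put
\[
\omega_h=b\big(\varphi_N(hx')-\varphi_N(hx)\big),\qquad
e_h(x)=|v(hx')-v(hx)|+|r(hx)|+|r(hx')| .
\]

\medskip\noindent{\bf Step 1: two families of branches.}
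Let $x\in Z$, and let $h_1,h_2$ be the UNI branches of the atom containing $x$. For $j=1,2$, let $\H^j(x)$ consist of the branches in $\H_N(x)$ of the form $g\circ h_j$ with $g\in\H_{N-n_0}$. Only finitely many branches occur in \eqref{eq-UNI}, so \eqref{eq-dist} and \eqref{eq-L1} give
\begin{equation}\label{eq-mass}
\sum_{h\in\H^j(x)}|h'(x)|=|h_j'(x)|\,(\L^{N-n_0}1)(h_jx)\geq C^{-1}\qquad\text{for a.e. }x\in Z.
\end{equation}
We have $\varphi_N\circ g\circ h_j=\varphi_{n_0}\circ h_j+\varphi_{N-n_0}\circ g\circ h_j$, and by \eqref{eq-C2} the last term has derivative at most $C_2'\rho_0^{-n_0}$ in modulus. Thus, for $h\in\H^1(x)$ and $\tilde h\in\H^2(x)$, the derivative of $\varphi_N\circ h-\varphi_N\circ\tilde h$ has modulus between $D'$ and $2C_2'$ on $[x,x']$. By the mean value theorem, $D'\tau\leq|\omega_h-\omega_{\tilde h}|\leq\pi/2$. Hence
\begin{equation}\label{eq-angle}
|\sin(\omega_h-\omega_{\tilde h})|\geq D'\tau/2 .
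\end{equation}

\medskip\noindent{\bf Step 2: a pointwise bound.}
For $h\in\H_N(x)$, evaluate \eqref{eq-r} at $hx'$ and at $hx$, subtract, and multiply by $e^{ib\varphi_N(hx')}/f_0(hx')$. This gives
\[
\big|W(x')-\lambda_he^{i\omega_h}W(x)\big|\leq C_4\,e_h(x),\qquad\text{where }\lambda_h=\frac{f_0(hx)}{f_0(hx')}\geq C_4^{-2}.
\]
Apply this to $h\in\H^1(x)$ and $\tilde h\in\H^2(x)$, and eliminate $W(x')$. Since $\lambda_{\tilde h}$ is real,
\[
\lambda_h|\sin(\omega_h-\omega_{\tilde h})|\,|W(x)|
\leq\big|\lambda_he^{i(\omega_h-\omega_{\tilde h})}-\lambda_{\tilde h}\big|\,|W(x)|
\leq C_4\big(e_h(x)+e_{\tilde h}(x)\big).
\]
By \eqref{eq-angle}, $\tau^2|W(x)|^2\leq C(e_h(x)^2+e_{\tilde h}(x)^2)$. Average over $h$ and $\tilde h$, with weights proportional to $|h'(x)|$ and $|\tilde h'(x)|$. By \eqref{eq-mass},
\begin{equation}\label{eq-point}
\tau^2|W(x)|^2\leq C\sum_{h\in\H_N(x)}|h'(x)|\,e_h(x)^2\qquad\text{for a.e. }x\in Z .
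\end{equation}

\medskip\noindent{\bf Step 3: integration.}
We integrate \eqref{eq-point} over $Z$ and treat the three terms of $e_h$ separately. By \eqref{eq-dist} and Lemma~\ref{lem-semi}(d) and (c),
\[
\sum_{h\in\H_N}\int_{Z\cap I_h}|h'(x)|\,|v(hx')-v(hx)|^2\,dx\leq\rho_0^{-N}\tau\sum_{h\in\H_N}[v\circ h]_{I_h}^2\leq\rho_0^{-N}\tau R^2 .
\]
Since $|h'(x)|\leq C|h'(x')|$, a change of variables shows that the two terms containing $r$ contribute at most $C\|r\|^2=C(1-\|w\|^2)$. Therefore
\[
\int_Z|W|^2\,dx\leq C\tau^{-1}\rho_0^{-N}R^2+C\tau^{-2}(1-\|w\|^2).
\]
On the complement of $Z$ a trivial bound suffices. By \eqref{eq-count}, $|Y\setminus Z|\leq CN\tau/|b|$. By \eqref{eq-L1} and Lemma~\ref{lem-semi}(b), $\|W\|_\infty\leq C\|v\|_\infty\leq CR|b|^{1/2}$. So $\int_{Y\setminus Z}|W|^2\,dx\leq CN\tau R^2$.

Adding the two bounds, and recalling that $\|w\|^2=\int f_0|W|^2\,dx$ and $\tau=N^{-2}$, we obtain
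\[
\|w\|^2\leq CR^2\big(N^{-1}+N^2\rho_0^{-N}\big)+CN^4\big(1-\|w\|^2\big).
\]
Fix $N$ so large that the first term on the right is at most $\frac12$. Then
$\|w\|^2\leq(\frac12+CN^4)/(1+CN^4)=:\theta^2<1$.
\end{proof}

\section{Proof of Theorem~\ref{th-main}}

Take $m$, $B$ and $\eps_1$ from Proposition~\ref{prop-LY}. Put $R=16B$ and define
\[
\|v\|_*=\max\{\|v\|,\,[v]/R\}.
\]

\subsection{Contraction in a fixed number of steps}
Apply Lemma~\ref{lem-canc} with $2R$ in place of $R$. We may assume that $N$ is a multiple of $m$ and that $\theta\geq\frac12$. Let $\theta_1=(1+\theta)/2\in[\frac34,1)$. By Lemma~\ref{lem-pert}, there is $0<\eps<\min\{\eps_1,1\}$ such that
\begin{equation}\label{eq-close}
\|\L_s^j-\L_{ib}^j\|\leq\theta_1-\theta\qquad\text{for all }|\sigma|<\eps,\ b\in\R,\ 0\leq j\leq N .
\end{equation}
In particular, $\|\L_s^j\|\leq2$ for these $j$.

Let $|\sigma|<\eps$, $|b|\geq1$ and $\|v\|_*\leq1$. Applying Proposition~\ref{prop-LY} $N/m$ times gives
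\[
[\L_s^Nv]\leq\tfrac12[v]+2B\big(1+\tfrac12+\tfrac14+\cdots\big)\leq\tfrac12R+4B=\tfrac34R .
\]
If $\|v\|\leq\frac12$, then $\|\L_{ib}^Nv\|\leq\frac12\leq\theta$. Otherwise $[v]\leq2R\|v\|$, and Lemma~\ref{lem-canc} gives $\|\L_{ib}^Nv\|\leq\theta$. In both cases $\|\L_s^Nv\|\leq\theta_1$ by \eqref{eq-close}. We have shown that $\|\L_s^N\|_*\leq\theta_1$.

Proposition~\ref{prop-LY} and $\|\L_s\|\leq2$ also give $\|\L_s\|_*\leq C$. Hence, with $\gamma_0=\theta_1^{1/N}$,
\begin{equation}\label{eq-star}
\|\L_s^n\|_*\leq C\gamma_0^n\qquad\text{for all }|\sigma|<\eps,\ |b|\geq1,\ n\geq0 .
\end{equation}

\subsection{Returning to the norm $\|\cdot\|_b$}
By Lemma~\ref{lem-semi}(a), $\|v\|_b\leq C\|v\|_*$ and $[v]\leq2|b|^{1/2}\|v\|_b$. Also $\|v\|_\infty\leq\Var_Yv+\|v\|_1/|Y|$, so
$\|v\|^2\leq C\|v\|_1\|v\|_\infty\leq C|b|\,\|v\|_b^2$. Thus
\[
C^{-1}\|v\|_b\leq\|v\|_*\leq C|b|^{1/2}\|v\|_b ,
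\]
and \eqref{eq-star} implies \eqref{eq-main}.

Finally, let $C$ be the constant in \eqref{eq-main} and put $\gamma=\gamma_0^{1/2}$. Choose $A\geq n_0$ with $A\log(1/\gamma)\geq\frac12+\log_2C$. If $|b|\geq2$ and $n\geq A\log|b|$, then $C|b|^{1/2}\gamma^n\leq1$. This gives \eqref{eq-main2}. \qed

\appendix

\section{Proof of Proposition~\ref{prop-LY}}\label{sec-LY}

Let $n\geq1$, $|\sigma|\leq\eps_0/2$ and $|b|\geq1$. For $h\in\H_n$ define, on $I_h$,
\[
u_h=v\circ h,\qquad g_h=|h'|e^{s\varphi_n\circ h},\qquad G_h=\sup|g_h|,\qquad M_h=\sup|h'| .
\]
Then $\L_s^nv=\sum_hz_h$, where $z_h$ equals $g_hu_h$ on $I_h$ and vanishes elsewhere. Norms of $u_h$ are taken over $I_h$.

\medskip\noindent{\bf One branch.}
By \eqref{eq-dist} and \eqref{eq-C2}, $|g_h'|\leq C|b|G_h$. So $|dz_h|$ is bounded by $G_h$ times the sum of three measures: $|du_h|$, $C|b||u_h|\,dx$, and point masses of size $\|u_h\|_\infty$ at the two endpoints of $I_h$. For an interval $J$ of length at most $1/|b|$,
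\[
\frac1{|b|}\Big(|b|\int_{J\cap I_h}|u_h|\,dx\Big)^2\leq\int_{J\cap I_h}|u_h|^2\,dx .
\]
Minkowski's inequality and Lemma~\ref{lem-semi}(b) now give
\begin{equation}\label{eq-one}
[z_h]\leq G_h\big([u_h]_{I_h}+C\|u_h\|_2+2|b|^{-1/2}\|u_h\|_\infty\big)
\leq CG_h\big([u_h]_{I_h}+(1+K_n^{-1/2})\|u_h\|_2\big).
\end{equation}

\medskip\noindent{\bf The weights.}
Let $S=\sum_hG_h^2/M_h$. The logarithm of $|h'|e^{2\sigma\varphi_n\circ h}$ has derivative at most $C_1+\eps_0C_2'$ in modulus. Therefore
\[
G_h^2/M_h\leq\sup_{I_h}|h'|e^{2\sigma\varphi_n\circ h}\leq C\inf_{I_h}|h'|e^{2\sigma\varphi_n\circ h}.
\]
For each component of $Y\setminus X_n$, the sum of these infima over the branches defined on that component is at most $\|\L_{2\sigma}^n1\|_\infty$. Every $I_h$ contains a component, and by \eqref{eq-count} there are at most $nN_1+1$ components. By Lemma~\ref{lem-pert},
\[
S\leq Cn\big(C_4+\kappa_n(\sigma)\big)^2,\qquad\text{and also}\qquad\sum_hG_h^2\leq\rho_0^{-n}S .
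\]

\medskip\noindent{\bf Summing over the branches.}
By Lemma~\ref{lem-semi}(c), $\sum_h[u_h]_{I_h}^2\leq[v]^2$. By \eqref{eq-dist} and a change of variables, $\sum_hM_h\|u_h\|_2^2\leq C\|v\|^2$. So Cauchy-Schwarz gives
\[
\sum_hG_h[u_h]_{I_h}\leq\rho_0^{-n/2}S^{1/2}[v],\qquad\sum_hG_h\|u_h\|_2\leq CS^{1/2}\|v\| .
\]
Together with \eqref{eq-one} and Lemma~\ref{lem-semi}(a), this shows that $\sum_hz_h$ converges absolutely in $\BV(Y)$, and that
\[
[\L_s^nv]\leq Cn^{1/2}\big(C_4+\kappa_n(\sigma)\big)\Big(\rho_0^{-n/2}[v]+(1+K_n^{-1/2})\|v\|\Big).
\]
With this constant $C$, choose $m$ so that $Cm^{1/2}(C_4+1)\rho_0^{-m/2}\leq\frac12$. Then choose $\eps_1\in(0,\eps_0/2]$ so that $\kappa_1(\sigma)\leq1$ and $\kappa_m(\sigma)\leq1$ for $|\sigma|<\eps_1$. The cases $n=1$ and $n=m$ give the two inequalities of the proposition, for $B$ large enough. \qed

\end{document}
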